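\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\di}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\begin{center}{\Large\bf
Non-commutative generalized stochastic processes with freely independent
values: the generating function and its exact domain}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
Let $\omega=(\omega(t))_{t\in T}$ be a process with freely independent values,
given by a family of compactly supported probability measures $\mu(t,ds)$.
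When $\omega$ is of Meixner type, Bo\.zejko and Lytvynov computed the
generating function $G(Z,\omega)$ of its orthogonal polynomials for small
operator-valued test functions $Z$. We remove both restrictions. For an
arbitrary $\omega$, we give a necessary and sufficient condition for the
absolute convergence of $G(Z,\omega)$, compute the sum whenever this condition
holds, and determine when the sum is a resolvent. The inverse of $G(Z,\omega)$
turns out to be affine in $\omega$ only in the Meixner case. In that case, the
series converges in norm exactly when two explicit positive maps have spectral
radius less than one, which gives the best constant in the theorem of Bo\.zejko
and Lytvynov. Finally, for each $\omega$, we express the annihilation operators
$\di_t$ through the free derivative and a global operator. For the Meixner
class, this solves a problem left open by these authors.
}

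\section{Introduction and preliminaries}

The aim of this paper is to find the generating function of the orthogonal
polynomials of a general process with freely independent values, together with
the exact set on which it converges absolutely.

We begin with a short review. Meixner \cite{Meixner} classified the orthogonal
polynomials on $\mathbb R$ which have a generating function of exponential
type. Their free counterparts \cite{a1,SY} depend on parameters $k>0$,
$\lambda\in\mathbb R$, $\eta\ge0$, and satisfy
\[
\sum_{n=0}^\infty P^{(n)}(x)z^n=\big(1-x\Psi_{\lambda,\eta}(z)+kz\Psi_{\lambda,\eta}(z)\big)^{-1},
\qquad \Psi_{\lambda,\eta}(z):=\frac z{1+\lambda z+\eta z^2}.
\]
The case of finitely many non-commuting variables was treated by Anshelevich
\cite{a2,a5}.

In infinite dimensions, Bo\.zejko and Lytvynov \cite{BL1} associated a process
$\omega$ with freely independent values to each family
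$(\mu(t,\cdot))_{t\in T}$ of compactly supported probability measures, indexed
by a non-atomic measure space $(T,\sigma)$. The Meixner class arises when
$\mu(t,\cdot)$ is the semicircle law with mean $\lambda(t)$ and variance
$\eta(t)$. In \cite{BL2}, they introduced the generating function
\begin{equation}\label{series}
G(Z,\omega)=\sum_{n=0}^\infty\la P^{(n)}(\omega),Z^{\circledast n}\ra,
\end{equation}
where the values of $Z$ are operators in an auxiliary Hilbert space. Their main
result, \cite[Theorem~3.1]{BL2}, is the formula
\begin{equation}\label{BL}
G(Z,\omega)=\left(\one-\Big\la\omega,\frac Z{\one+\lambda Z+\eta Z^2}\Big\ra
+\int_T\frac{Z^2}{\one+\lambda Z+\eta Z^2}\,d\sigma\right)^{-1}.
\end{equation}
It is proved for $\omega$ in the Meixner class and for $Z$ supported in a
relatively compact set $A$, with $\|Z\|_\infty$ less than a certain constant
$C_5(A)$. Later, Anshelevich and Mashburn \cite{AM} extended the resolvent form
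to Wick polynomials on Fock spaces with depth two action, and gave sufficient
conditions for convergence. We are not aware of an earlier formula for the
general processes of \cite{BL1}, or of a description of the domain of
\eqref{series} for a general Meixner process.

Our results are as follows. In Section~\ref{s2}, we estimate the terms of
\eqref{series} from above and from below. In Section~\ref{s3}, we prove the
main result, Theorem~\ref{main}. For an arbitrary $\omega$, it characterizes
the $Z$ for which \eqref{series} converges absolutely, and shows that, for all
such $Z$,
\begin{equation}\label{fact}
G(Z,\omega)=\big(\one-a^+(\Phi)\big)^{-1}\big(\one+a^0(s\Phi)\big)\big(\one-a^-(\Phi)\big)^{-1}.
\end{equation}
Here $a^+,a^0,a^-$ are the creation, neutral and annihilation operators,
$\Phi(t,s)=\sum_{l\ge0}Z(t)^{l+1}p_l(t,s)$, and $p_l(t,\cdot)$ are the monic
orthogonal polynomials of $\mu(t,\cdot)$. The theorem also gives a resolvent
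formula, valid whenever the operator \eqref{fact} is invertible.

In Section~\ref{s4}, we return to the Meixner class. We determine all $Z$ for
which \eqref{series} converges in norm and all $Z$ for which \eqref{BL} holds,
and we compute the best value of $C_5(A)$. We also prove that no other process
has a generating function of this form. Section~\ref{s5} concerns the identity
$\di_t=\Psi^{-1}_{\lambda(t),0}(D_t\mathbb G)$, which was proved for
$\eta\equiv0$ in \cite[Theorem~4.1]{BL2}. Its extension to general $\eta$ was
left open there. We extend it to all processes.

Several of our tools are known. The chaos decomposition by means of the $p_l$
comes from \cite{BL1}. The Wick products below are the free Kailath--Segall
polynomials \cite{a3}; for their normally ordered form see
\cite[Section~2]{BL1} and \cite{Yang}. Yang \cite{Yang} uses this form to prove
a Haagerup-type inequality with operator coefficients, and our upper estimate
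follows the same pattern. Joint spectral radii are a standard tool for series
in creation operators, see Popescu \cite{Popescu}. The passage from $L^2$
bounds to norm bounds for free resolvents appears in \cite{Lehner,Miyagawa}.

All spaces are complex, the real case being included by complexification. We
write $r(\cdot)$ for the spectral radius. We will use two classical facts.
First, a positive linear map $E$ of a unital $C^*$-algebra satisfies
$\|E\|=\|E(\one)\|$, see \cite[Chapter~2]{Paulsen}. The second is the theorem
of Bochner and Phillips \cite{BP}: if $u(z)=\sum_{n\in\mathbb Z}u_nz^n$ has
coefficients in a unital Banach algebra, $\sum_n\|u_n\|<\infty$, and $u(z)$ is
invertible whenever $|z|=1$, then the Fourier coefficients of $u(z)^{-1}$ also
have summable norms.

\section{Orthogonal polynomials: construction and norm estimates}\label{s2}

Let $T$ be a locally compact Polish space, and let $\sigma$ be a non-atomic
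Radon measure on $T$ with full support. We write $B_0(T)$ for the bounded Borel
functions with compact support. Let $\mu(t,ds)$ be a probability kernel from
$T$ to $\mathbb R$. We assume that, for each compact $A\subset T$, the measures
$\mu(t,\cdot)$, $t\in A$, are supported in a common interval $[-R_A,R_A]$. Put
$\nu(dt,ds):=\sigma(dt)\mu(t,ds)$. This measure is non-atomic as well.

Let $N(t)\le\infty$ be the number of points in the support of $\mu(t,\cdot)$.
The monic orthogonal polynomials $p_l(t,\cdot)$ satisfy, $\mu(t,\cdot)$-a.e.,
\begin{equation}\label{jacobi}
sp_l=p_{l+1}+b_l(t)p_l+a_l(t)p_{l-1},\qquad l\ge0.
\end{equation}
Here $p_{-1}:=0$, and $p_l,a_l,b_l$ are set to zero for $l\ge N(t)$. For
$t\in A$ and $l<N(t)$, the zeros of $p_l(t,\cdot)$ lie in $[-R_A,R_A]$. Hence
the coefficients of $p_l$ are locally bounded Borel functions of $t$, and
$|p_l|\le(2R_A)^l$ on $A\times[-R_A,R_A]$.

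\subsection{The polynomials in normally ordered form}

Let $\mathcal F$ be the full Fock space over $L^2(\nu)$, let $\Omega$ be its
vacuum, and let $\tau:=(\,\cdot\,\Omega,\Omega)$. We write $a^+(\varphi)$ for
the left creation operator and set $a^-(\varphi):=a^+(\bar\varphi)^*$. The
operator $a^0(\varphi)$ multiplies the first tensor factor by $\varphi$ and
vanishes on $\Omega$. Put
\[
Y(\varphi):=a^+(\varphi)+a^0(s\varphi)+a^-(\varphi).
\]
The process of \cite{BL1} is $\la\omega,f\ra=X(f):=Y(f)$, $f\in B_0(T)$, where
$f$ is regarded as a function of $(t,s)$.

Let $\mathbf P_n$ be the norm closed linear span of the products
$X(f_1)\dotsm X(f_k)$, $0\le k\le n$. The $n$-th chaos is
$\overline{\mathbf P_n\Omega}\ominus\overline{\mathbf P_{n-1}\Omega}$.
(Continuous kernels, which are used in \cite{BL1}, give the same closures.) The
orthogonal polynomial $\la P^{(n)}(\omega),f_1\otimes\dots\otimes f_n\ra$ is
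the element of $\mathbf P_n$ which maps $\Omega$ to the projection of
$X(f_1)\dotsm X(f_n)\Omega$ onto the $n$-th chaos.

Let $\mathcal A_l$ be the linear span of the functions $f(t)s^j$, where
$f\in B_0(T)$ and $0\le j<l$. For $\varphi_i\in\bigcup_l\mathcal A_l$, define
the Wick product
\begin{align}
W(\varphi_1,\dots,\varphi_k):={}&\sum_{i=0}^k a^+(\varphi_1)\dotsm a^+(\varphi_i)
a^-(\varphi_{i+1})\dotsm a^-(\varphi_k)\notag\\
&+\sum_{i=1}^k a^+(\varphi_1)\dotsm a^+(\varphi_{i-1})a^0(s\varphi_i)
a^-(\varphi_{i+1})\dotsm a^-(\varphi_k),\label{wick}
\end{align}
which equals $\one$ for $k=0$. It maps $\Omega$ to
$\varphi_1\otimes\dots\otimes\varphi_k$. The relations
\begin{equation}\label{rel}
\begin{aligned}
a^-(\varphi)a^+(\psi)&=\textstyle\int\varphi\psi\,d\nu,&\qquad a^0(\varphi)a^+(\psi)&=a^+(\varphi\psi),\\
a^-(\varphi)a^0(\psi)&=a^-(\varphi\psi),& a^0(\varphi)a^0(\psi)&=a^0(\varphi\psi)
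\end{aligned}
\end{equation}
give, for $k\ge2$,
\begin{multline}\label{rec}
Y(\varphi_1)W(\varphi_2,\dots,\varphi_k)=W(\varphi_1,\dots,\varphi_k)\\
+W(s\varphi_1\varphi_2,\varphi_3,\dots,\varphi_k)
+\Big(\int\varphi_1\varphi_2\,d\nu\Big)W(\varphi_3,\dots,\varphi_k).
\end{multline}

The next statement is an operator form of the chaos decomposition of
\cite{BL1}. The first step of its proof is the construction of diagonal
measures, cf.\ \cite{a0}.

\begin{proposition}\label{poly}
The orthogonal polynomials exist, are unique, and are given by
\begin{equation}\label{polyf}
\la P^{(n)}(\omega),f_1\otimes\dots\otimes f_n\ra
=\sum_{(I_1,\dots,I_k)}W\big(f_{I_1}p_{|I_1|-1},\dots,f_{I_k}p_{|I_k|-1}\big).
\end{equation}
The sum is over the partitions of $\{1,\dots,n\}$ into consecutive intervals,
and $f_I:=\prod_{i\in I}f_i$.
\end{proposition}

\begin{proof}
Step 1. We show that $Y(\varphi)\in\mathbf P_l$ for $\varphi\in\mathcal A_l$.
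This is clear for $l=1$. Assume it for $l$, and let $\varphi\in\mathcal A_l$
vanish outside $A\times\mathbb R$, with $A$ compact. Split $A$ into finitely
many sets of measure at most $\varepsilon$, with indicators $\chi_j$. By
\eqref{rec},
\[
Y(s\varphi)=\sum_jX(\chi_j)Y(\chi_j\varphi)-\int\varphi\,d\nu-\sum_jW(\chi_j,\chi_j\varphi).
\]
By \eqref{wick}, the last sum splits into five sums. Up to taking the adjoint,
each of them has the form $\sum_ja^+(h_j)V_j$. In three of them, $h_j=\chi_j$
and $V_j$ is $a^\pm(\chi_j\varphi)$ or $a^0(s\chi_j\varphi)$. In the other two,
$h_j=\chi_j\bar\varphi$ and $V_j$ is $a^+(\chi_j)$ or $a^0(s\chi_j)$. In all
cases, the $h_j$ are orthogonal, $\|h_j\|^2=O(\varepsilon)$, and
$\|\sum_jV_j^*V_j\|$ is bounded independently of the partition. Hence
\[
\Big\|\sum_ja^+(h_j)V_j\Big\|^2=\Big\|\sum_j\|h_j\|^2V_j^*V_j\Big\|=O(\varepsilon).
\]
So $Y(s\varphi)\in\mathbf P_{l+1}$, which completes the induction. Now
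\eqref{rec} and induction on $k$ give
\begin{equation}\label{deg}
W(\varphi_1,\dots,\varphi_k)\in\mathbf P_{l_1+\dots+l_k},\qquad\varphi_i\in\mathcal A_{l_i}.
\end{equation}

Step 2. Let $H_l$ be the closure of
$\{fp_{l-1}:f\in B_0(T)\}\subset\mathcal A_l$ in $L^2(\nu)$. Then
$L^2(\nu)=\bigoplus_{l\ge1}H_l$, and so
$\mathcal F=\bigoplus_{n\ge0}\mathcal F_n$, where
$\mathcal F_0:=\mathbb C\Omega$ and
\[
\mathcal F_n:=\bigoplus_{k\ge1}\ \bigoplus_{l_1+\dots+l_k=n}H_{l_1}\otimes\dots\otimes H_{l_k}.
\]
By \eqref{jacobi}, $X(f)$ maps $\mathcal F_n$ into
$\mathcal F_{n-1}\oplus\mathcal F_n\oplus\mathcal F_{n+1}$. Together with
\eqref{deg}, this shows that
$\overline{\mathbf P_n\Omega}=\bigoplus_{m\le n}\mathcal F_m$. Thus $\Omega$ is
cyclic and $\mathcal F_n$ is the $n$-th chaos. The part of $X(f)$ which raises
$n$ acts by
\[
hp_{l-1}\otimes\xi\longmapsto f\otimes hp_{l-1}\otimes\xi+fhp_l\otimes\xi .
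\]
By induction, the $\mathcal F_n$-component of $X(f_1)\dotsm X(f_n)\Omega$ is
the image of $\Omega$ under the right hand side of \eqref{polyf}. The latter
operator lies in $\mathbf P_n$ by \eqref{deg}.

Step 3. Let $J$ be the unitary which reverses the order of tensor factors, and
let $X^r(f):=JX(f)J$. A direct check on $\Omega$, on $L^2(\nu)$, and on longer
tensors shows that $X^r(f)$ commutes with each $X(h)$. Since $\Omega$ is cyclic
for the operators $X^r(f)$, it is separating for $\mathbf P_n$. This proves
uniqueness.
\end{proof}

\subsection{Operator-valued test functions}

Fix a separable Hilbert space $\mathcal G\ne\{0\}$. Following \cite{BL2}, let
$\mathcal Z(T)$ consist of the uniform limits of sequences of simple functions
$T\to\mathscr L(\mathcal G)$ which vanish outside a common compact set. We
write $\mathbf L^2(\nu)$, $\mathbf L^\infty(\nu)$ and
$\mathbf L^\infty(\sigma)$ for the Bochner spaces of
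$\mathscr L(\mathcal G)$-valued functions. The last two are unital
$C^*$-algebras. We identify $B\in\mathscr L(\mathcal G)$ with $B\otimes\one$.

Separating the first tensor factor, we have
\begin{equation}\label{split}
\mathcal G\otimes\mathcal F=(\mathcal G\otimes\Omega)\oplus L^2(\nu;\mathcal G\otimes\mathcal F),
\qquad \xi=(\xi_0,\xi(\cdot)).
\end{equation}
For $F\in\mathbf L^2(\nu)$ and $H\in\mathbf L^\infty(\nu)$, put
\[
a^+(F)\xi:=(0,F(\cdot)\xi),\quad a^0(H)\xi:=(0,H(\cdot)\xi(\cdot)),\quad
a^-(F)\xi:=\int F(x)\xi(x)\,\nu(dx).
\]
On a function $B\varphi$, these formulas give $B\otimes a^+(\varphi)$, and so
on. We have $a^+(F)^*=a^-(F^*)$, $\|a^\pm(F)\|\le\|F\|_2$ and
$\|a^0(H)\|=\|H\|_\infty$. The relations \eqref{rel} remain true, and
$Ba^+(F)=a^+(BF)$. If $sF\in\mathbf L^\infty(\nu)$, we define $Y(F)$ as before.
If, moreover, $F$ depends only on $t$, we write $\la\omega,F\ra:=Y(F)$.

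For $Z\in\mathcal Z(T)$ and $l,n\ge1$, set
\begin{gather*}
\Phi_l(t,s):=Z(t)^lp_{l-1}(t,s),\qquad N_l:=a^0(s\Phi_l),\\
C_n^\pm:=\sum_{k\ge1}\ \sum_{l_1+\dots+l_k=n}a^\pm(\Phi_{l_1})\dotsm a^\pm(\Phi_{l_k}),
\end{gather*}
and let $N_0=C_0^\pm:=\one$. We abbreviate
$P_n(Z):=\la P^{(n)}(\omega),Z^{\circledast n}\ra$. For a simple function
$Z=\sum_iZ_i\chi_{\Delta_i}$, this operator is, by definition,
\[
\sum_{i_1,\dots,i_n}Z_{i_1}\dotsm Z_{i_n}\otimes
\la P^{(n)}(\omega),\chi_{\Delta_{i_1}}\otimes\dots\otimes\chi_{\Delta_{i_n}}\ra .
\]
So, by \eqref{wick} and \eqref{polyf},
\begin{equation}\label{conv}
P_n(Z)=\sum_{i+j+k=n}C_i^+N_jC_k^-\qquad(i,j,k\ge0).
\end{equation}
The right hand side is norm continuous under uniform convergence of functions
vanishing outside a common compact set. Thus \eqref{conv} extends $P_n$ to
$\mathcal Z(T)$. In the Meixner case, this agrees with the definition in
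\cite{BL2}, which has the same continuity. Note that $P_n(Z)^*=P_n(Z^*)$ and
$C_n^-(Z)=C_n^+(Z^*)^*$.

Define numbers $d_l$ and positive maps $E_l$ of $\mathscr L(\mathcal G)$ by
$d_0:=1$ and
\[
d_l:=\|s\Phi_l\|_\infty,\qquad
E_l(B):=\int\Phi_l^*B\Phi_l\,d\nu=\int_Ta_1\dotsm a_{l-1}\,Z^{*l}BZ^l\,d\sigma,\qquad l\ge1.
\]
Further, define positive operators $c_n\in\mathscr L(\mathcal G)$ by
\begin{equation}\label{renew}
c_0:=\one,\qquad c_n:=\sum_{l=1}^nE_l(c_{n-l}).
\end{equation}

\begin{proposition}\label{est}
For each $Z\in\mathcal Z(T)$ and $n\ge0$, we have $\|C_n^+\|^2=\|c_n\|$ and
\begin{equation}\label{two}
\max\big\{\|C_n^+\|,\,d_n,\,\|C_n^-\|\big\}\le\|P_n(Z)\|\le\sum_{i+j+k=n}\|C_i^+\|\,d_j\,\|C_k^-\|.
\end{equation}
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{conv}. Let $n\ge1$. By the orthogonality of
the $p_l(t,\cdot)$,
\begin{equation}\label{orth}
a^+(\Phi_l)^*B\,a^+(\Phi_m)=\delta_{lm}E_l(B),\qquad B\in\mathscr L(\mathcal G).
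\end{equation}
Two different compositions of $n$ differ at a position which is present in both
of them. Hence all cross terms in $(C_n^+)^*C_n^+$ vanish, and
\[
(C_n^+)^*C_n^+=\sum_{k\ge1}\ \sum_{l_1+\dots+l_k=n}E_{l_k}\dotsm E_{l_1}(\one)=c_n .
\]
For $g\in\mathcal G$, the vector
$P_n(Z)(g\otimes\Omega)=C_n^+(g\otimes\Omega)$ has squared norm $(c_ng,g)$. So
$\|P_n(Z)\|\ge\|C_n^+\|$. Replacing $Z$ by $Z^*$, we get
$\|P_n(Z)\|\ge\|C_n^-\|$.

It remains to treat $d_n$. Let $\varepsilon>0$. Since $s\Phi_n$ has separable
range, there exist an operator $B$ with $\|B\|\ge d_n-\varepsilon$ and a set
$U$ with $\nu(U)>0$ on which $\|s\Phi_n-B\|\le\varepsilon$. As $\nu$ is
non-atomic, we can choose $U_m\subset U$ with $0<\nu(U_m)\to0$. Put
$h_m:=\nu(U_m)^{-1/2}\chi_{U_m}$, and let $g,g'\in\mathcal G$ be unit vectors.
For $k\ge1$,
\[
\|C_k^-(g\otimes h_m)\|=\|a^-(\Phi_k)(g\otimes h_m)\|\le\|\Phi_k\|_\infty\,\nu(U_m)^{1/2}\to0.
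\]
In the same way, $(C_i^+)^*(g'\otimes h_m)\to0$ for $i\ge1$. Hence, by
\eqref{conv},
\[
\big(P_n(Z)(g\otimes h_m),g'\otimes h_m\big)=\frac1{\nu(U_m)}\int_{U_m}(s\Phi_ng,g')\,d\nu+o(1).
\]
Thus $\|P_n(Z)\|\ge|(Bg,g')|-\varepsilon$, and so
$\|P_n(Z)\|\ge d_n-2\varepsilon$.
\end{proof}

\section{Generating function for a general process}\label{s3}

Let $Z\in\mathcal Z(T)$ vanish outside a compact set $A$. Our first condition
is
\begin{enumerate}
\item[(C1)] $\displaystyle\sum_{l=1}^\infty d_l
=\sum_{l=1}^\infty\esssup_{(t,s)}\,|s\,p_{l-1}(t,s)|\,\|Z(t)^l\|<\infty$.
\end{enumerate}
It does not change when $Z$ is replaced by $Z^*$. By \eqref{jacobi}, the norm
of $p_l$ in $L^2(\mu(t,\cdot))$ is at most that of $sp_{l-1}$. Therefore
\[
\|\Phi_{l+1}\|_2\le\sigma(A)^{1/2}\|Z\|_\infty\,d_l,\qquad l\ge1,
\]
and (C1) implies $\sum_l\|\Phi_l\|_2<\infty$. So, under (C1), the series
\[
\Phi:=\sum_{l=1}^\infty\Phi_l\in\mathbf L^2(\nu),\qquad
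s\Phi=\sum_{l=1}^\infty s\Phi_l\in\mathbf L^\infty(\nu),\qquad
\mathcal E_Z:=\sum_{l=1}^\infty E_l
\]
converge absolutely. Our second condition is
\begin{enumerate}
\item[(C2)] $r(\mathcal E_Z)<1$ and $r(\mathcal E_{Z^*})<1$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\omega$ be any process as in Section~\ref{s2}, and let
$Z\in\mathcal Z(T)$.

{\rm(i)} We have $\sum_n\|\la P^{(n)}(\omega),Z^{\circledast n}\ra\|<\infty$ if
and only if {\rm(C1)} and {\rm(C2)} hold.

{\rm(ii)} Under these conditions, the operators $\one-a^\pm(\Phi)$ are
invertible, and $G(Z,\omega)$ is given by \eqref{fact}.

{\rm(iii)} Under the same conditions, $G(Z,\omega)$ has a bounded inverse if
and only if $\one+s\Phi$ is invertible in $\mathbf L^\infty(\nu)$. In this
case,
\begin{equation}\label{res}
G(Z,\omega)=\left(\one-Y\Big(\frac\Phi{\one+s\Phi}\Big)
+\int_{T\times\mathbb R}\frac{\Phi^2}{\one+s\Phi}\,d\nu\right)^{-1}.
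\end{equation}
\end{theorem}

\begin{remark}
By (i), the radius of convergence of $\sum_nz^nP_n(Z)$ is the supremum of those
$x\ge0$ for which $xZ$ satisfies (C1) and (C2). It is positive, since
$|p_l|\le(2R_A)^l$. We do not discuss non-absolute convergence on the boundary
circle for a general $\omega$. In the Meixner class it cannot occur, see
Theorem~\ref{meix}.
\end{remark}

\begin{remark}
The right hand side of \eqref{res} has the form of \eqref{BL} for the space
$T\times\mathbb R$, with $\lambda(t,s)=s$, $\eta=0$, and $\Phi$ in place of
$Z$. However, $\Phi$ need not be small, and our proof does not use \eqref{BL}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Step 1. Assume that $\sum_n\|P_n(Z)\|<\infty$. By Proposition~\ref{est}, (C1)
holds and $K:=\sum_{n\ge0}c_n$ converges absolutely. Summing \eqref{renew} over
$n$, we get $K=\one+\mathcal E_Z(K)$. Since $\one\le K\le\|K\|\one$, this gives
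\[
\mathcal E_Z(K)\le\gamma K,\qquad\gamma:=1-\|K\|^{-1}<1.
\]
By positivity, $0\le\mathcal E_Z^k(\one)\le\mathcal E_Z^k(K)\le\gamma^kK$.
Hence $\|\mathcal E_Z^k\|\le\gamma^k\|K\|$, and $r(\mathcal E_Z)<1$. The same
argument applies to $Z^*$, so (C2) holds.

Step 2. Conversely, assume (C1) and (C2). For $|z|\le1$, put
$V(z):=\sum_{l\ge1}z^la^+(\Phi_l)$. The coefficients of this series have
summable norms. By \eqref{orth}, for each positive
$B\in\mathscr L(\mathcal G)$,
\[
V(z)^*B\,V(z)=\sum_{l\ge1}|z|^{2l}E_l(B)\le\mathcal E_Z(B).
\]
Iterating, we get $\|V(z)^k\|^2\le\|\mathcal E_Z^k(\one)\|$, so that
$r(V(z))^2\le r(\mathcal E_Z)<1$. Thus $(\one-V(z))^{-1}$ exists and is
continuous on the closed unit disc, and it is holomorphic inside. Expanding the
geometric series near zero, we see that its Taylor coefficients are the
$C_n^+$. These are also the Fourier coefficients of its boundary values. By the
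Bochner--Phillips theorem, $\sum_n\|C_n^+\|<\infty$. Applying the same argument
to $Z^*$ and taking adjoints, we conclude that
\begin{equation}\label{sumC}
\sum_{n\ge0}\|C_n^\pm\|<\infty,\qquad\sum_{n\ge0}C_n^\pm=\big(\one-a^\pm(\Phi)\big)^{-1}.
\end{equation}
By (C1), $\sum_{n\ge0}N_n$ converges absolutely to $\one+a^0(s\Phi)$. By
\eqref{conv}, $\sum_nP_n(Z)$ is the Cauchy product of these three absolutely
convergent series. This proves (i) and (ii).

Step 3. By (ii), $G(Z,\omega)$ is invertible if and only if $\one+a^0(s\Phi)$
is. In the decomposition \eqref{split}, the latter operator is the direct sum
of the identity and the multiplication by $\one+s\Phi$. Multiplication
operators give a faithful unital $*$-representation of
$\mathbf L^\infty(\nu)$, and such a representation preserves spectra. This
proves the first claim of (iii).

Put $\Theta:=\Phi(\one+s\Phi)^{-1}$. Then $(\one+s\Phi)^{-1}=\one-s\Theta$ and
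$(\one-s\Theta)\Phi=\Phi(\one-s\Theta)=\Theta$. By \eqref{rel},
\begin{align*}
G(Z,\omega)^{-1}&=\big(\one-a^-(\Phi)\big)\big(\one-a^0(s\Theta)\big)\big(\one-a^+(\Phi)\big)\\
&=\big(\one-a^-(\Phi)\big)\big(\one-a^0(s\Theta)-a^+(\Theta)\big)\\
&=\one-a^0(s\Theta)-a^+(\Theta)-a^-(\Theta)+\int\Phi\Theta\,d\nu .
\end{align*}
This is \eqref{res}.
\end{proof}

\begin{remark}
Let $\mu(t,\cdot)=\frac12(\delta_{-1}+\delta_1)$. Then $\omega$ is the
difference of two free Poisson noises, and it is not of Meixner type. We have
$\Phi=Z+sZ^2$, so (C1) always holds. For a scalar $Z$, (C2) reads
$\int_T(|Z|^2+|Z|^4)\,d\sigma<1$. Formula \eqref{res} becomes
\[
G(Z,\omega)=\left(\one-Y\Big(\frac{Z+sZ^4}{\one+Z^2+Z^4}\Big)
+\int_T\frac{Z^2+Z^6}{\one+Z^2+Z^4}\,d\sigma\right)^{-1}.
\]
\end{remark}

\section{The case of a free Meixner process}\label{s4}

We call $\omega$ a Meixner process if, for $\sigma$-a.e.\ $t$, $\mu(t,\cdot)$
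is the semicircle law with some mean $\lambda(t)$ and variance $\eta(t)\ge0$.
For $\eta(t)=0$, this means $\delta_{\lambda(t)}$. The functions $\lambda,\eta$
are measurable and locally bounded. The class studied in \cite{BL1,BL2}
corresponds to continuous $\lambda$ and $\eta$.

For $Z\in\mathcal Z(T)$, define a positive map of $\mathbf L^\infty(\sigma)$ by
\[
(\mathcal T_Zu)(t):=\int_TZ^*uZ\,d\sigma+\eta(t)Z(t)^*u(t)Z(t),
\]
and put $\rho(Z):=\max\{r(\mathcal T_Z),r(\mathcal T_{Z^*})\}^{1/2}$. This
number does not depend on $\lambda$.

\begin{theorem}\label{meix}
Let $\omega$ be a Meixner process and let $Z\in\mathcal Z(T)$.

{\rm(i)} If $\rho(Z)<1$, the series \eqref{series} converges absolutely. If
$\rho(Z)\ge1$, its terms do not tend to zero in norm. In particular,
$\limsup_n\|P_n(Z)\|^{1/n}=\rho(Z)$.

{\rm(ii)} Let $\rho(Z)<1$ and $Q:=\one+\lambda Z+\eta Z^2$. Then \eqref{fact}
holds with $\Phi=Z(Q-sZ)^{-1}$. If $Q$ is invertible in
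$\mathbf L^\infty(\sigma)$, then \eqref{BL} holds. Otherwise, $G(Z,\omega)$ has
no bounded inverse.
\end{theorem}

\begin{proof}
Step 1. We have $a_l=\eta$ for all $l\ge1$. If $\eta(t)>0$, then
$p_l=\eta^{l/2}U_l\big((s-\lambda)/(2\sqrt\eta)\big)$, where $U_l$ is the
Chebyshev polynomial of the second kind. So $|p_l|\le(l+1)\eta^{l/2}$ on the
support $[\lambda-2\sqrt\eta,\lambda+2\sqrt\eta]$, with equality at both
endpoints. This remains true if $\eta(t)=0$. Hence
\[
d_l=l\,\esssup_t\,(|\lambda|+2\sqrt\eta)\,\eta^{(l-1)/2}\|Z^l\|,\qquad l\ge1 .
\]
Put $w_l:=\esssup_t\eta^{l/2}\|Z^l\|$ and $w_0:=1$. Then, with a constant $M$
independent of $l$,
\begin{equation}\label{dw}
2l\,w_l\le d_l\le Ml\,w_{l-1},\qquad l\ge1.
\end{equation}
Next, set
\begin{equation}\label{un}
u_n(t):=\sum_{j=0}^n\eta(t)^jZ(t)^{*j}c_{n-j}Z(t)^j .
\end{equation}
Formula \eqref{renew} says that $c_n=\int_TZ^*u_{n-1}Z\,d\sigma$. Hence
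$u_n=c_n+\eta Z^*u_{n-1}Z=\mathcal T_Zu_{n-1}$. So $u_n=\mathcal T_Z^n\one$ and
$\|u_n\|_\infty=\|\mathcal T_Z^n\|$.

Step 2. All terms in \eqref{un} are positive, so
$\max\{\|c_n\|,w_n^2\}\le\|\mathcal T_Z^n\|$. The same holds for $Z^*$. If
$\rho(Z)<1$, it follows that $\|C_n^\pm\|$, $w_n$ and $d_n$ decay
exponentially. By \eqref{two}, $\sum_n\|P_n(Z)\|<\infty$.

Conversely, assume only that $\|P_n(Z)\|\to0$. By \eqref{two} and \eqref{dw},
$w_j\le\|P_j(Z)\|/(2j)$ for $j\ge1$, so $\sum_jw_j^2<\infty$. By \eqref{un},
\eqref{two} and dominated convergence,
\[
\|\mathcal T_Z^n\|\le\sum_{j=0}^nw_j^2\,\|P_{n-j}(Z)\|^2\to0 .
\]
Thus $r(\mathcal T_Z)<1$, and likewise $r(\mathcal T_{Z^*})<1$. The last claim
of (i) follows, because $\rho(zZ)=|z|\rho(Z)$ and $P_n(zZ)=z^nP_n(Z)$.

Step 3. Let $\rho(Z)<1$. Since $\|Z^lp_l\|_\infty\le(l+1)w_l$, the series
$\sum_{l\ge0}Z^lp_l$ converges in $\mathbf L^\infty(\nu)$. By \eqref{jacobi},
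its sum is the inverse of $Q-sZ$. Hence
\[
\Phi=Z(Q-sZ)^{-1},\qquad\one+s\Phi=Q(Q-sZ)^{-1}.
\]
So $\one+s\Phi$ is invertible exactly when $Q$ is, and then $\Theta=ZQ^{-1}$.
As $\int\Phi(t,s)\,\mu(t,ds)=Z(t)$, we get
$\int\Phi\Theta\,d\nu=\int_TZ^2Q^{-1}\,d\sigma$. Now (ii) follows from
Theorem~\ref{main}.
\end{proof}

Let $A$ be a relatively compact Borel set with $\sigma(A)>0$. Let $\alpha(t)$
be the largest modulus of a root of $x^2+\lambda(t)x+\eta(t)$. Denote by
$\alpha_A$ and $\eta_A$ the essential suprema of $\alpha$ and $\eta$ on $A$,
and put
\[
\kappa_A:=\inf\left\{\kappa>\eta_A:\int_A\frac{\sigma(dt)}{\kappa-\eta(t)}\le1\right\}.
\]
Note that $\sigma(A)\le\kappa_A\le\sigma(A)+\eta_A$.

\begin{corollary}\label{best}
Let $\omega$ be a Meixner process, and consider the $Z\in\mathcal Z(T)$ which
vanish outside $A$ and satisfy $\|Z\|_\infty<C$. The largest $C$ such that
\eqref{series} converges in norm for all these $Z$ is $\kappa_A^{-1/2}$. The
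largest $C$ such that, in addition, \eqref{BL} holds for all these $Z$ is
$\min\{\kappa_A^{-1/2},\alpha_A^{-1}\}$.
\end{corollary}

\begin{proof}
Let $Z\ne0$ and $\kappa:=\|Z\|_\infty^{-2}>\kappa_A$. Then
$w_l\le(\eta_A/\kappa)^{l/2}$, so (C1) holds by \eqref{dw}. The norms of
$\mathcal E_Z$ and $\mathcal E_{Z^*}$ are at most
\[
\sum_{l\ge1}\int_A\eta^{l-1}\kappa^{-l}\,d\sigma=\int_A\frac{d\sigma}{\kappa-\eta}<1,
\]
so (C2) holds as well. Conversely, let \eqref{series} converge for
$Z=\kappa^{-1/2}\chi_A\one$. By Theorem~\ref{meix}, it converges absolutely.
Then (C1) and \eqref{dw} give $\kappa>\eta_A$, and (C2) gives
$\int_A(\kappa-\eta)^{-1}d\sigma<1$. Hence $\kappa>\kappa_A$. This proves the
first claim.

We have $Q=(\one-x_1Z)(\one-x_2Z)$, where $x_1(t),x_2(t)$ are the roots above.
So $Q$ is invertible if $\alpha_A\|Z\|_\infty<1$. It remains to prove sharpness
when $\alpha_A^2>\kappa_A$. At some point $(\lambda_0,\eta_0)$ of the essential
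range of $(\lambda,\eta)$ on $A$, there is a root $x_0$ with $|x_0|=\alpha_A$.
It is real, because $\alpha_A^2>\eta_0$. For $Z=x_0^{-1}\chi_A\one$, the series
converges, but $0$ is in the essential range of $Q$. By Theorem~\ref{meix},
$G(Z,\omega)$ is not the inverse of a bounded operator.
\end{proof}

\begin{remark}
For $\lambda=\eta=0$, the best constant is $\sigma(A)^{-1/2}$, whereas the
constant $C_5(A)$ in \cite{BL2} is at most
$(2\sqrt{\sigma(A)}+\sigma(A))^{-1}$.
\end{remark}

\begin{remark}
None of the conditions in Theorem~\ref{main} can be dropped. Let $T=[0,1]$ with
the Lebesgue measure, $\eta(t)=4(1-\sqrt t)$ and $Z=\frac12$. Then
$\mathcal E_Z$ is well defined and equals $\frac12$, but (C1) fails by
\eqref{dw}. Next, let $\lambda=\eta=0$ and
$Z=z(S_1\chi_{\Delta_1}+S_2\chi_{\Delta_2})$. Here $\Delta_1,\Delta_2$ are
disjoint sets of measure one, and $S_1,S_2$ are isometries with
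$S_1S_1^*+S_2S_2^*=\one$. Then $r(\mathcal E_Z)=2|z|^2$, while
$r(\mathcal E_{Z^*})=|z|^2$.
\end{remark}

We next show that, outside the Meixner class, the dependence on $s$ in
\eqref{res} cannot be avoided.

\begin{theorem}\label{char}
Let $\mathcal G=\mathbb C$. A process $\omega$ as in Section~\ref{s2} is a
Meixner process if and only if the following holds. For each compact $A$ and
all sufficiently small $z>0$, there exist $c\in\mathbb C$ and
$\theta\in B_0(T)$ such that
\[
G(z\chi_A,\omega)=\big(c\one-\la\omega,\theta\ra\big)^{-1}.
\]
\end{theorem}

\begin{proof}
A Meixner process has this property by Theorem~\ref{meix}. Conversely, apply
$G(z\chi_A,\omega)^{-1}$ to $\Omega$. By \eqref{res}, we get $\Theta=\theta$,
that is, $\Phi=\theta(1+s\Phi)$ $\nu$-a.e. For $t\in A$, we have
$\Phi=\sum_{l\ge0}z^{l+1}p_l$. Comparing the coefficients of $p_l$ by means of
\eqref{jacobi}, we obtain, for a.e.\ $t\in A$,
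\[
z=\theta(t)\big(1+b_l(t)z+a_{l+1}(t)z^2\big),\qquad0\le l<N(t).
\]
Thus $b_l(t)+a_{l+1}(t)z$ does not depend on $l<N(t)$. Using two values of $z$,
we get $b_l=b_0$ and $a_{l+1}=a_1$ for all $l<N(t)$. If $N(t)=\infty$, then
$\mu(t,\cdot)$ is a semicircle law. If $N(t)<\infty$, then
$a_1(t)=a_{N(t)}(t)=0$, and $\mu(t,\cdot)$ is a point mass.
\end{proof}

\section{The annihilation operators}\label{s5}

Let $\omega$ again be arbitrary. For $\xi\in\mathcal F$, let
$\xi(t,s)\in\mathcal F$ be as in \eqref{split}, with $\mathcal G=\mathbb C$.
For $\sigma$-a.e.\ $t$, put
\[
\di_t\xi:=\int_{\mathbb R}\xi(t,s)\,\mu(t,ds).
\]
Since $\int p_l(t,s)\,\mu(t,ds)=0$ for $l\ge1$, formula \eqref{polyf} gives
\begin{equation}\label{low}
\di_t\la P^{(n)}(\omega),f_1\otimes\dots\otimes f_n\ra\Omega
=f_1(t)\la P^{(n-1)}(\omega),f_2\otimes\dots\otimes f_n\ra\Omega .
\end{equation}
So $\di_t$ is the annihilation operator at the point $t$.

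Let $\mathbf{CP}$ be the space of continuous polynomials \cite{BL1}, that is,
of finite sums of monomials $\la\omega^{\otimes n},f^{(n)}\ra$ with continuous,
compactly supported kernels. The kernels of $q\in\mathbf{CP}$ are determined by
$q\Omega$. The vector $q\Omega$ is continuous under uniform convergence of
kernels supported in a fixed compact set. For a Meixner process with continuous
$\lambda$ and $\eta$, each $q\in\mathbf{CP}$ has a unique expansion in
orthogonal polynomials with continuous kernels. In this case, the rule
\eqref{low} defines $\di_t$ on $\mathbf{CP}$ for every $t$, see
\cite[Section~4]{BL2}.

The free derivative is given by $D_t\one:=0$ and
$D_t\la\omega^{\otimes n},f^{(n)}\ra:=\la\omega^{\otimes(n-1)},f^{(n)}(t,\cdot)\ra$.
We define the global operator by
\begin{equation}\label{glob}
\mathbb G\big(X(f_1)\dotsm X(f_n)\big):=\sum_{k=0}^n\tau\big(X(f_1)\dotsm X(f_k)\big)\,X(f_{k+1})\dotsm X(f_n).
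\end{equation}
Let $m_k(t):=\int s^k\,\mu(t,ds)$. The free cumulant of
$X(f_1),\dots,X(f_l)$ is zero for $l=1$, and equals
$\int_Tf_1\dotsm f_l\,m_{l-2}\,d\sigma$ for $l\ge2$, see \cite{BL1}. So the
moments in \eqref{glob} are integrals of $f_1\otimes\dots\otimes f_k$ against
signed Radon measures, and $\mathbb G$ extends to $\mathbf{CP}$ by continuity
in the kernels. By the moment--cumulant formula, $\mathbb G$ is the operator of
\cite[Section~4]{BL2}, with the weight $\lambda^{l-2}$ of a block of size $l$
replaced by $m_{l-2}$. For $\eta\equiv0$, the two operators coincide.

\begin{theorem}\label{ann}
For each process $\omega$, each $q\in\mathbf{CP}$ and $\sigma$-a.e.\ $t$,
\begin{equation}\label{annf}
\di_t(q\Omega)=\sum_{k=1}^\infty m_{k-1}(t)\big((D_t\mathbb G)^kq\big)\Omega .
\end{equation}
If $\omega$ is a Meixner process with continuous $\lambda$ and $\eta$, then,
for every $t\in T$,
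\begin{equation}\label{annm}
\di_t=\Psi^{-1}_{\lambda(t),\eta(t)}(D_t\mathbb G)\quad\text{on }\mathbf{CP}.
\end{equation}
\end{theorem}

\begin{remark}
Since $D_t\mathbb G$ lowers the degree, both series terminate on each
polynomial. Formula \eqref{annf} says that $\di_t$ is the
$\mu(t,ds)$-mixture of the operators
$D_t\mathbb G(\one-sD_t\mathbb G)^{-1}$. A similar mixture formula for the
classical Meixner polynomials on $\mathbb R$ is given in \cite{LR}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ann}]
By continuity in the kernels, it suffices to prove \eqref{annf} for products of
operators $X(f)$ with continuous $f$. Put $L:=D_t\mathbb G$. By \eqref{glob},
$L\one=0$ and $L(qX(f))=(Lq)X(f)+f(t)\tau(q)\one$. By induction,
\[
L^k(qX(f))=(L^kq)X(f)+f(t)\tau(L^{k-1}q)\one,\qquad k\ge1.
\]
Hence the operator $\Lambda_{t,s}:=\sum_{k\ge1}s^{k-1}L^k$ satisfies
\begin{equation}\label{r1}
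\Lambda_{t,s}(qX(f))=(\Lambda_{t,s}q)X(f)+f(t)\big[\tau(q)+s\,\tau(\Lambda_{t,s}q)\big]\one .
\end{equation}
On the other hand, let $X^r(f)$ be as in the proof of Proposition~\ref{poly},
so that $qX(f)\Omega=X^r(f)q\Omega$. For $\xi\in\mathcal F$ and $\nu$-a.e.\
$(t,s)$,
\begin{equation}\label{r2}
\big(X^r(f)\xi\big)(t,s)=X^r(f)\big(\xi(t,s)\big)+f(t)\big[(\xi,\Omega)+s\,(\xi(t,s),\Omega)\big]\Omega .
\end{equation}
Indeed, both sides equal $f(t)\Omega$ if $\xi=\Omega$. They equal
$h(t,s)(f+sf(t)\Omega)$ if $\xi=h\in L^2(\nu)$. They equal
$h(t,s)X^r(f)\xi'$ if $\xi=h\otimes\xi'$ with $\xi'\perp\Omega$.

Comparing \eqref{r1} with \eqref{r2}, we get, by induction on the number of
factors of $q$,
\[
(q\Omega)(t,s)=(\Lambda_{t,s}q)\Omega\qquad\nu\text{-a.e.}
\]
Integration with respect to $\mu(t,ds)$ gives \eqref{annf}.

For the semicircle law with mean $\lambda$ and variance $\eta$, the series
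$R(x):=\sum_{k\ge1}m_{k-1}x^k$ satisfies $R=x(1+\lambda R+\eta R^2)$. This
means that $R=\Psi_{\lambda,\eta}^{-1}$. So the two sides of \eqref{annm},
applied to $q$ and then to $\Omega$, agree for a.e.\ $t$. If $\lambda$ and
$\eta$ are continuous, both vectors depend continuously on $t$, because all the
kernels involved are continuous and compactly supported. As $\sigma$ has full
support, the vectors agree for every $t$. Since an element of $\mathbf{CP}$ is
determined by its value on $\Omega$, \eqref{annm} follows.
\end{proof}

\end{document}
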